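\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Sharp identification regions and optimal robustness intervals for competing risks analysis with arbitrarily missing causes of failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When causes of failure are missing not at random, a cause-specific Cox regression must be accompanied by a sensitivity analysis. \citet{B25} established uniform inference for mechanisms that shift the log odds of the cause by a constant from a compact interval. We extend their theory to all mechanisms whose shift lies between two limits, with arbitrary dependence on the failure time and the covariates. The results hold uniformly over the limits, including infinite ones, and the cause probability may be estimated nonparametrically. We estimate the sharp identification region for the partial likelihood coefficient, obtain a uniform first-order expansion of its endpoints, and justify a wild bootstrap band. These results need no convexity of the region, no uniqueness of the worst mechanism, and no margin condition. In the nonparametric model, the endpoint estimator is efficient whenever any regular estimator exists. The resulting robustness interval controls the Type I error. When the worst mechanism is unique and nondegenerate, it is asymptotically exact and is the longest possible to first order. In an explicit example, a hazard ratio that survives every constant shift is removed by a covariate-dependent odds ratio between $1/1.4$ and $1.4$.
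\end{abstract}

\section{Introduction}

In studies with competing risks, it is often known that a participant has failed but not why. The participants with a recorded cause may then differ from the others in ways that the data cannot reveal. A reported covariate effect is more convincing if it comes with a statement of how large such differences would have to be to remove it.

HIV care programs illustrate the problem. In the East African cohort analyzed by \citet{B25}, a patient lost to a clinic has either died or interrupted care, and the cause was unknown for almost two thirds of the failures. Untraced patients may have higher odds of death than traced ones. This excess need not be the same for men and women, or for early and late losses. Such variation matters because a hazard ratio compares groups: an error common to two groups can cancel, whereas an error that differs between them does not.

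Methods for causes that are missing at random (MAR) include those of \citet{GR95}, \citet{LT01} and \citet{B20}. For causes missing not at random (MNAR), \citet{MB15} introduced a pattern-mixture sensitivity analysis. The closest work to ours is \citet{B25}, where the log odds of the cause among the missing cases is shifted by a constant $\eta$. Their Theorems 1--3 give consistency, asymptotic linearity and bootstrap validity, uniformly for $\eta$ in a compact interval. They assume a parametric cause model, bounded covariates, and a coefficient that is Lipschitz in $\eta$. They also introduce the \emph{robustness interval}, the range of shifts over which an effect stays significant.

Nonparametric sensitivity models are well developed for means and for linear regression. Those results do not cover the Cox coefficient, which depends nonlinearly on the mechanism and is defined through estimated risk sets. We compare our work with that literature in Section~\ref{s:disc}.

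In this paper the shift is an arbitrary function with values in $[a,b]$, where $-\infty\le a\le b\le\infty$. There are two contributions. First, we prove analogues of the three theorems of \citet{B25} for this class, uniformly in $(a,b)$. The case $a=b$ recovers their theorems on the whole extended line, without the Lipschitz and boundedness assumptions. Second, we remove the parametric cause model and prove optimality, both for the estimated endpoints of the region and for the robustness interval. The main obstacle is that the class of mechanisms is not Donsker, or even Glivenko--Cantelli: changing a mechanism at the sample points can change the estimate without changing its target. We overcome this with a minimax argument that pairs each mechanism in the sample with a possibly different mechanism in the population.

Section~\ref{s:meth} presents the method and its asymptotic theory. Section~\ref{s:ex} gives two examples that can be solved exactly, and Section~\ref{s:disc} discusses related work and limitations. Regularity conditions and proofs are in Appendix A, and the estimated influence functions are in Appendix B.

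\section{Methodology}\label{s:meth}

\subsection{Notation and data}

Let $X\in[0,\tau]$ be the observation time, $\Delta$ the failure indicator, and $C\in\{1,2\}$ the cause. Cause 2 is of interest, and all other causes are pooled into cause 1. Put $\Delta_2=I(\Delta=1,C=2)$ and $Y(t)=I(X\ge t)$. Let $Z\in\mathbb R^p$ be the covariates, $A$ the auxiliary covariates, $W=(X,Z',A')'$ and $\tilde W=(1,W')'$. Set $R=0$ for a failure with unknown cause and $R=1$ otherwise. We observe $n$ independent copies of $D=(X,\Delta,R,R\Delta_2,Z,A)$, whose law is $P$. We write $Pf$ and $\Pn f$ for population and sample means, $\Gn=\sqrt n(\Pn-P)$, and $y^\pm=\max(\pm y,0)$.

The functions
\[
\mu(W)=P(C=2\mid R=1,\Delta=1,W),\qquad \pi(W)=P(R=1\mid\Delta=1,W)
\]
are identified. The \emph{mechanism} $m(W)=\Pr(C=2\mid R=0,W)$ is not. Let $g(y)=e^y/(1+e^y)$ and $h_\eta(y)=g\{g^{-1}(y)+\eta\}$, with $h_{-\infty}=0$ and $h_\infty=1$. A dot denotes the derivative with respect to $y$. MAR means that $m=\mu$, and a constant shift means that $m=h_\eta(\mu)$.

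\subsection{Competing risks analysis under a given mechanism}

A mechanism determines the weight $w=E(\Delta_2\mid D)=R\Delta_2+(1-R)m(W)$. Define
\[
S(\beta,t)=P\{Y(t)e^{\beta'Z}\},\qquad \bar Z(\beta,t)=\nabla_\beta\log S(\beta,t),\qquad V(\beta,t)=\nabla^2_\beta\log S(\beta,t).
\]
The population partial score and information are
\[
G(\beta,w)=P[w\{Z-\bar Z(\beta,X)\}],\qquad H(\beta,w)=P\{wV(\beta,X)\}.
\]
As in \citet{B25}, the target is the root $\beta^*(w)$ of $G(\cdot,w)$. We put $H(w)=H(\beta^*(w),w)$. The root is the true coefficient when $m$ is the true mechanism, censoring is independent given $Z$, and the hazard of cause 2 is $\lambda_0(t)e^{\beta_0'z}$. In general it is the limit of the Cox estimator that would be computed if all causes were known \citep{LW89}. Replacing $P$ by $\Pn$ and $w$ by a vector $\tilde w\in[0,1]^n$ defines $S_n$, $\bar Z_n$, $G_n$, $H_n$ and $\hat\beta_n(\tilde w)$.

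The constant shifts have weights and estimated weights
\[
w_\eta=R\Delta_2+(1-R)h_\eta(\mu),\qquad \hat w_\eta=R\Delta_2+(1-R)h_\eta(\hat\mu).
\]
We allow two ways of obtaining $\hat\mu$. In the \emph{parametric scheme} of \citet{B25}, $\hat\mu=g(\hat\gamma_n'\tilde W)$, and we set $\hat c_\eta=0$. In the \emph{nonparametric scheme}, the sample is split into a fixed number of folds of comparable size. For each fold, $\hat\mu$ and $\hat\pi$ are fitted on the other folds \citep{CCD18}. We then use the correction term
\[
\hat c_\eta=R\Delta\,\frac{1-\hat\pi}{\hat\pi}\,\dot h_\eta(\hat\mu)(\Delta_2-\hat\mu),
\]
and write $c_\eta$ for the same expression with $\mu$ and $\pi$.

\subsection{Identification region under MNAR}

For $-\infty\le a\le b\le\infty$, consider all measurable mechanisms with $h_a(\mu)\le m\le h_b(\mu)$. In this class, the log odds ratio between missing and observed cases is any function of $W$ with values in $[a,b]$. The choice $(a,b)=(-\infty,\infty)$ places no restriction on the missing causes. The corresponding sets of weights are
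\[
\cW(a,b)=\{w:w_a\le w\le w_b\},\qquad \hat\cW_n(a,b)=\{\tilde w\in[0,1]^n:\hat w_{a,i}\le\tilde w_i\le\hat w_{b,i}\text{ for all }i\}.
\]
The identification region and its estimator are
\[
B(a,b)=\{\beta^*(w):w\in\cW(a,b)\},\qquad \hat B_n(a,b)=\{\hat\beta_n(\tilde w):\tilde w\in\hat\cW_n(a,b)\}.
\]

Let $\cV$ be the compact set of indices $v=(K,a,b)$ with $\|K\|=1$ and $-\infty\le a\le b\le\infty$. The upper endpoint of the region for $K'\beta$ is
\[
\theta(v)=\max_{w\in\cW(a,b)}K'\beta^*(w),
\]
and $\cW^*(v)$ denotes the set of maximizers. The lower endpoint is $-\theta(-K,a,b)$. The gradient of $w\mapsto K'\beta^*(w)$ in $L_2(P)$ is
\[
\phi=u'\{Z-\bar Z(\beta^*(w),X)\},\qquad u=H(w)^{-1}K.
\]
Let $\hat\phi$ and $\hat u$ be the sample versions at $\tilde w$. We estimate the endpoint by
\begin{equation}\label{est}
\hat\theta_n(v)=\max_{\tilde w\in\hat\cW_n(a,b)}\hat\theta_n(v,\tilde w),\qquad
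\hat\theta_n(v,\tilde w)=K'\hat\beta_n(\tilde w)+\Pn(\hat c_b\hat\phi^+-\hat c_a\hat\phi^-).
\end{equation}
In the parametric scheme this is the maximum of $K'\beta$ over $\hat B_n(a,b)$.

Let $\hat\psi_i(v,\tilde w)$ be the estimated influence values of Appendix B, and let $\hat\sigma_n^2(v,\tilde w)$ be their sample variance. A simultaneous band over a compact set $\cV_0\subset\cV$ is computed as follows.

\medskip
\emph{Step} 1. Draw independent standard normal variables $\xi_1,\dots,\xi_n$ and form
\[
\hat{\mathbb G}_n(v,\tilde w)=n^{-1/2}\sum_{i=1}^n\xi_i\{\hat\psi_i(v,\tilde w)-\Pn\hat\psi(v,\tilde w)\}.
\]

\emph{Step} 2. Let $\hat{\mathbb M}_n$ be the supremum of $|\hat{\mathbb G}_n(v,\tilde w)|$ over $v\in\cV_0$ and all $\tilde w\in\hat\cW_n(a,b)$ with $\hat\theta_n(v,\tilde w)\ge\hat\theta_n(v)-n^{-1/2}\log n$.

\medskip\noindent
The band is $\hat\theta_n(v)\pm\hat k_\alpha/\sqrt n$, where $\hat k_\alpha$ is the $1-\alpha$ quantile of $\hat{\mathbb M}_n$ given the data.

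\subsection{Robustness interval under MNAR}

Suppose the conclusion to be protected is $K'\beta<0$. For $\eta\in[0,\infty]$ put $v_\eta=(K,-\eta,\eta)$. The smallest departure from MAR that can remove the effect is
\[
\eta^*=\inf\{\eta:\theta(v_\eta)\ge0\},
\]
with $\inf\emptyset=\infty$. Let $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function. Define
\[
\cU_n(v)=\sup_{\tilde w\in\hat\cW_n(a,b)}\left\{\hat\theta_n(v,\tilde w)+z\hat\sigma_n(v,\tilde w)/\sqrt n\right\},\qquad
\tilde\eta_n=\inf\{\eta:\cU_n(v_\eta)\ge0\}.
\]
The robustness interval is $(-\tilde\eta_n,\tilde\eta_n)$. It asserts that $K'\beta<0$ under every mechanism whose shift is confined to a closed subinterval. A Type I error is the event $\tilde\eta_n>\eta^*$.

A normal quantile suffices here because an error requires rejection at one particular population mechanism. This is the intersection--union principle \citep{Be82}. For a two-sided analysis, apply the procedure to $K$ and $-K$, each at level $\alpha/2$, and report the longer interval.

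\subsection{Asymptotic theory}

Throughout this subsection we assume conditions A1 and A2 of Appendix A. We also assume A3 for the parametric scheme, or A4 for the nonparametric scheme. Let $d_H$ denote Hausdorff distance.

\begin{theorem}\label{t1}
Each $B(a,b)$ is compact and connected. It is exactly the set of roots of the population partial score, over all full-data laws that induce $P$ and satisfy $h_a(\mu)\le m\le h_b(\mu)$. Under A3,
\[
\sup_{-\infty\le a\le b\le\infty}d_H\{\hat B_n(a,b),B(a,b)\}
\]
converges to zero outer almost surely and is $O_p(n^{-1/2})$. Under A4 it is $O_p(n^{-1/2}+\|\hat\mu-\mu\|_*)$, where the norm is defined in A4 and is maximized over the folds.
\end{theorem}

To state the main result, let $\nu_w(dt)=P\{wI(X\in dt)\}$. With $\beta=\beta^*(w)$, and with $u$ and $\phi$ as above, define
\begin{equation}\label{psi}
\psi(v,w)=w_b\phi^+-w_a\phi^-+\Omega_b\phi^+-\Omega_a\phi^--\int_{[0,\tau]} Y(t)e^{\beta'Z}u'\{Z-\bar Z(\beta,t)\}\frac{\nu_w(dt)}{S(\beta,t)}.
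\end{equation}
The linear operator $\Omega_\eta$ accounts for the estimation of $\mu$:
\[
\Omega_\eta f=P\{(1-R)f\dot g(\gamma_0'\tilde W+\eta)\tilde W'\}\,\omega\quad\text{under A3},\qquad
\Omega_\eta f=c_\eta f\quad\text{under A4},
\]
where $\omega$ is the influence function of $\hat\gamma_n$. Let $\sigma^2(v,w)$ be the variance of $\psi(v,w)$, and let $\mathbb G$ be the $P$-Brownian bridge. We call $v$ \emph{smooth} if $\psi(v,w)$ is almost surely the same function $\psi^*(v)$ for all $w\in\cW^*(v)$.

\begin{theorem}\label{t2}
The class $\{\psi(v,w):v\in\cV,\ w\in\cW(a,b)\}$ is Donsker, and
\begin{equation}\label{main}
\sup_{v\in\cV}\left|\hat\theta_n(v)-\max_{w\in\cW(a,b)}\big\{K'\beta^*(w)+(\Pn-P)\psi(v,w)\big\}\right|=o_p(n^{-1/2}).
\end{equation}
Consequently, $\sup_{v\in\cV}|\hat\theta_n(v)-\theta(v)|=O_p(n^{-1/2})$, and for every $v$,
\[
\sqrt n\{\hat\theta_n(v)-\theta(v)\}\leadsto\max_{w\in\cW^*(v)}\mathbb G\psi(v,w).
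\]
Uniformly on any compact set of smooth indices, $\sqrt n\{\hat\theta_n(v)-\theta(v)\}=\Gn\psi^*(v)+o_p(1)$.
\end{theorem}

An index with $a=b=\eta$ is smooth, because $\cW(\eta,\eta)$ has one element. In the parametric scheme, \eqref{psi} is then $K'$ times the influence function of \citet{B25}, apart from an overall sign in their formula that does not affect their bands. Thus Theorem~\ref{t2} contains their Theorem 2 and extends it to $\eta\in[-\infty,\infty]$. Smoothness is also typical when $a<b$.

\begin{proposition}\label{p1}
Suppose that $P[R=0,\ u'\{Z-\bar Z(\beta,X)\}=0]=0$ for all $\beta$ and all $u\ne0$. Then, for each $(a,b)$, the maximizing weight is unique for almost every $K$, and for both $K=\pm1$ if $p=1$.
\end{proposition}

The hypothesis holds for a single binary covariate. It also holds whenever $Z$ has a density given $X$ and $R=0$. The next theorem does not need it.

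\begin{theorem}\label{t3}
Let $\cV_0\subset\cV$ be compact, and let $\mathbb M=\sup\{|\mathbb G\psi(v,w)|:v\in\cV_0,\ w\in\cW^*(v)\}$. Then
\[
\sup_{y\in\mathbb R}\big|\Pr(\hat{\mathbb M}_n\le y\mid D_1,\dots,D_n)-\Pr(\mathbb M\le y)\big|\overset{p}\to0 .
\]
The band covers $\theta(v)$ simultaneously for all $v\in\cV_0$ with asymptotic probability at least $1-\alpha$. This probability tends to $1-\alpha$ if every $v\in\cV_0$ is smooth.
\end{theorem}

The last two theorems concern optimality. For a bounded function $k$ with $Pk=0$, let $dP_{n,k}=(1+k/\sqrt n)\,dP$. Write $\Pr_{n,k}$ for probability when sampling from $P_{n,k}$. Regularity and efficiency of estimators refer to these paths, which generate the tangent space of the nonparametric model.

\begin{theorem}\label{t4}
Under A4, a regular estimator of $\theta(v)$ exists if and only if $v$ is smooth. In that case $\psi^*(v)$ is the efficient influence function, and $\hat\theta_n(v)$ is regular and efficient.
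\end{theorem}

\begin{theorem}\label{t5}
\begin{enumerate}
\item[(a)] $\limsup_n\Pr(\tilde\eta_n>\eta^*)\le\alpha$. Under A4, moreover,
\begin{equation}\label{valid}
\limsup_n\ {\Pr}_{n,k}\{\tilde\eta_n>\eta^*(P_{n,k})\}\le\alpha\quad\text{for every }k.
\end{equation}
\item[(b)] Suppose that $0<\eta^*<\infty$ and that $\cW^*(v_{\eta^*})$ has a single element $w$. Put $\sigma=\sigma(v_{\eta^*},w)$, $\ell=g^{-1}(\mu)$ and
\[
d=P[(1-R)\{\dot g(\ell+\eta^*)\phi^++\dot g(\ell-\eta^*)\phi^-\}].
\]
If $d>0$, then $\sqrt n(\tilde\eta_n-\eta^*)\leadsto N(-z\sigma/d,\ \sigma^2/d^2)$. In particular, the Type I error tends to $\alpha$.
\item[(c)] Under A4 and the hypotheses of (b), let $\bar\eta_n$ be any sequence of statistics that satisfies \eqref{valid} in place of $\tilde\eta_n$. Then, for every $t>0$,
\[
\limsup_n\Pr(\bar\eta_n>\eta^*-t/\sqrt n)\le\Phi(td/\sigma-z)=\lim_n\Pr(\tilde\eta_n>\eta^*-t/\sqrt n).
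\]
\end{enumerate}
\end{theorem}

The slope $d$ is positive unless $\phi$ vanishes on almost all the missing cases. Part (c) says that no locally valid robustness interval is longer than ours to first order.

\section{Analytical Examples}\label{s:ex}

\subsection{Constant shifts can overstate robustness}

Let $Z\in\{0,1\}$, and let both causes have hazard $\lambda_0(t)e^{\beta_0Z}$ with $\beta_0<0$. Suppose that censoring is independent and that each cause is recorded with constant probability $\pi$. This defines $P$, with $\mu=1/2$.

Consider a mechanism $m=g\{s(Z)\}$. In the full-data law that it defines, the hazards of causes 2 and 1 are
\[
\lambda_0(t)e^{\beta_0Z}\big[1\pm(1-\pi)\tanh\{s(Z)/2\}\big].
\]
Both hazards remain proportional. A constant $s$ is absorbed into the baseline, so $\beta^*(w_\eta)=\beta_0$ for every $\eta$. The robustness interval based on constant shifts therefore fills its whole search range with probability tending to one.

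For $K=1$, the gradient $\phi$ has the sign of $2Z-1$. The worst mechanism in $\cW(-\eta,\eta)$ is therefore $s=\eta(2Z-1)$, and
\[
\theta(v_\eta)=\beta_0+2\operatorname{artanh}\{(1-\pi)\tanh(\eta/2)\}.
\]
If the hazard ratio is $0.8$ and two thirds of the causes are missing, then $\tanh(\eta^*/2)=1/6$, that is, $e^{\eta^*}=1.4$. Odds ratios of $1.4$ in one group and $1/1.4$ in the other remove the effect, although no constant odds ratio changes it at all.

\subsection{The maximum in the limit law cannot be dropped}

Let $Z$ be uniform on $\{-1,0,1\}$ and independent of $(X,\Delta,R)$. Let the failure times have a positive density on $(0,\tau)$, and let $P(X=\tau,\Delta=0)>0$. Take $\pi=1/2$ and $\mu=g(-\gamma Z)$ with $\gamma>0$. Then $\bar Z(0,t)=0$, and
\[
\max_{w\in\cW(-\eta,\eta)}G(0,w)=\tfrac16P(\Delta=1)\{g(-\gamma)-g(\gamma)+g(\eta-\gamma)-g(\gamma-\eta)\}.
\]
This is increasing in $\eta$ and vanishes at $2\gamma$. Since $G(\cdot,w)$ is decreasing, $\eta^*=2\gamma$ for $K=1$. The maximizers at $\eta^*$ are the weights that equal $w_{\eta^*}$ on $\{Z=1\}$ and $w_{-\eta^*}$ on $\{Z=-1\}$. They take arbitrary admissible values on $\{Z=0\}$.

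Write $\bar F(t)=P(X\ge t)$. On the event $\{Z=1,X=\tau,\Delta=0\}$, formula \eqref{psi} gives
\[
\psi=-\tfrac32\,P\{w/\bar F(X)\}/Pw .
\]
This value changes if $w$ is raised on $\{Z=0,R=0\}$ at times close to $\tau$. Hence $v_{\eta^*}$ is not smooth, and the limit in Theorem~\ref{t2} has a positive mean. By Theorem~\ref{t4}, no estimator is regular in the nonparametric model. Theorems~\ref{t3} and \ref{t5}(a) still apply.

\section{Discussion}\label{s:disc}

We have obtained the sharp region for the partial likelihood coefficient over all mechanisms with given odds ratio limits, together with uniform inference and an optimal robustness interval. The weighted score, the use of the wild bootstrap and the notion of a robustness interval are those of \citet{B25}. The new step is the pairing argument of Lemmas~\ref{l2} and \ref{l3}, which leads to expansion \eqref{main}.

Our class of mechanisms is a binary-outcome relative of the bounded odds ratio models of \citet{Tan06} and \citet{ZSB19}. Sharp bounds under such models are available for means \citep{DG23}, and for survival probabilities and restricted means under confounding \citep{Ba26}. Support functions are the standard tool for convex identified sets \citep{BM08}. In that setting, \citet{BMM12} found non-Gaussian limits with discrete regressors, \citet{KS14} proved efficiency, and \citet{Se23} allowed nonparametric nuisance estimates. For nonlinear estimating equations, \citet{BKVW22} optimize over weights and characterize local optima, assuming that the gradient has a continuous distribution. Their limit theorem for the linear case assumes a bounded density. Theorem~\ref{t2} concerns the global optimum of a nonlinear problem and allows ties.

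The quantity $\eta^*$ is a breakdown point in the sense of \citet{MP20}. Related inference has been developed for divergence neighborhoods of missing-data models \citep{OR24} and for sample exclusion in linear regression \citep{KK26}. The form of the limit in Theorem~\ref{t2} is familiar from finite-dimensional stochastic programs \citep{Sh91}. Restricting the bootstrap to near-maximizers is a known device for such limits \citep{FS19}. The nonexistence argument in Theorem~\ref{t4} is that of \citet{HP12}.

Several limitations remain. Sharpness refers to the root of the partial score. If proportional hazards is imposed as an exact restriction on the full-data law, our region still contains the true coefficient, but it may be larger than necessary. At indices that are not smooth, we prove that the robustness interval is valid but not that it is optimal.

The theory concerns global maxima. For given values of $(\hat\beta_n,\hat u)$, the objective in \eqref{est} is fixed and the constraints on $\tilde w$ are linear. The endpoint can therefore be found by a search in $2p$ dimensions with a linear feasibility problem at each point. We do not give a fast algorithm for large $p$, or for the optimizations in $\cU_n$ and $\hat{\mathbb M}_n$. Clustered data and finite-sample performance have not been studied here.

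\section*{Appendix A: Proofs of Theoretical Results}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

Put $F=1+\|Z\|$. The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $n$, $v$ or the weights. Probabilities are outer probabilities where necessary. The estimators may be defined arbitrarily on the event that a sample root fails to exist, which we show to be asymptotically negligible. The regularity conditions are as follows.

\begin{itemize}
\item[A1.] $Pe^{s\|Z\|}<\infty$ for every $s$, and $\mathrm{Var}(Z)$ is positive definite.
\item[A2.] $P(X=\tau,\Delta=0\mid Z)>0$ and $P(R\Delta_2=1\mid Z)>0$ almost surely.
\item[A3.] $\mu=g(\gamma_0'\tilde W)$ and $P\|A\|^4<\infty$. The estimator $\hat\gamma_n$ is strongly consistent, and $\hat\gamma_n-\gamma_0=\Pn\omega+o_p(n^{-1/2})$. Here $P\omega=0$, $P\|\omega\|^2<\infty$, and $\omega=0$ when $\Delta=0$. The estimated influence values satisfy $\Pn\|\hat\omega-\omega\|^2=o_p(1)$.
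\item[A4.] For some $\kappa>0$, $\mu,\hat\mu\in[\kappa,1-\kappa]$ and $\pi,\hat\pi\in[\kappa,1]$. With $\|f\|_*^2=P(\Delta F^2f^2)$, in each fold,
\[
\|\hat\mu-\mu\|_*=o_p(n^{-1/4}),\qquad \|\hat\pi-\pi\|_*=o_p(1),\qquad \|\hat\mu-\mu\|_*\|\hat\pi-\pi\|_*=o_p(n^{-1/2}).
\]
\end{itemize}
For the complete-case logistic fit used by \citet{B25}, their conditions C2--C6 imply A1--A3. Their condition C1 is not needed.

We use three facts from \citet{VW96}. First, the monotone functions into $[0,1]$ have $L_r$ bracketing entropy $O(1/\varepsilon)$ for each $r<\infty$ (Theorem 2.7.5). Second, a class $\mathcal C$ with envelope $E$ satisfies
\begin{equation}\label{maxineq}
\mathrm E\sup_{f\in\mathcal C}|\Gn f|\lesssim\int_0^{\|E\|_{P,2}}\sqrt{1+\log N_{[\,]}(\varepsilon,\mathcal C,L_2(P))}\,d\varepsilon ,
\end{equation}
and it is Donsker if the integral is finite (Theorems 2.14.2 and 2.5.6). Third, over a Donsker class, the process $n^{-1/2}\sum_i\xi_i\{f(D_i)-Pf\}$ converges weakly to $\mathbb G$, conditionally on the data, in probability (Theorem 2.9.6).

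Call a class \emph{tame} if, for every $r<\infty$, it has an envelope in $L_r(P)$ and $L_r(P)$ bracketing entropy $O(1/\varepsilon)$. By H\"older's inequality, tameness is preserved by sums, products and positive parts. A tame class is Donsker, also after multiplication by a fixed variable with a finite fourth moment. Let $\|f\|_{BV}$ be the supremum norm plus the total variation on $[0,\tau]$. The following classes are tame:
\begin{itemize}
\item the convex symmetric class $\cF=\{y'Z+f(X):\|y\|\le1,\ \|f\|_{BV}\le1\}$, which has envelope $F$;
\item $\{e^{\beta'Z}\}$ for bounded $\beta$, since it is Lipschitz in $\beta$;
\item $\{w_\eta\}$, since it is bounded and monotone in $\eta$;
\item under A3, $\{g(\gamma'\tilde W+\eta):\|\gamma-\gamma_0\|\le1,\ \eta\in[-\infty,\infty]\}$, since it is bounded, monotone in $\eta$ and Lipschitz in $\gamma$;
\item under A4, $\{c_\eta\}$, since it is bounded and Lipschitz in $g(\eta)$.
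\end{itemize}
The last assertion follows by writing $h_\eta(y)=\zeta y/\{\zeta y+(1-\zeta)(1-y)\}$ with $\zeta=g(\eta)$. This function is smooth in $(\zeta,y)$ on $[0,1]\times[\kappa,1-\kappa]$.

The first three lemmas are deterministic. They compare $P$ with a probability measure $Q$ under which $Z$ has all exponential moments. A subscript $Q$ marks a quantity computed under $Q$. We regard $\Pn$ as a measure on $\{1,\dots,n\}$. With $L$ as in Lemma~\ref{l1}, put
\[
\delta=\max_{0\le l\le3}\ \sup_{\|\beta\|\le L,\ t\le\tau}\|(Q-P)\{Y(t)e^{\beta'Z}Z^{\otimes l}\}\|,\qquad
\rho(w,\tilde w)=\sup_{f\in\cF}|Q\tilde wf-Pwf|.
\]

\begin{lemma}\label{l1}
There are $L,c>0$ such that the following hold whenever $R\Delta_2\le w\le1$.
\begin{enumerate}
\item[(a)] $G(\cdot,w)$ has a unique root, $\|\beta^*(w)\|\le L-1$, and $H(\beta,w)\succeq cI$ for $\|\beta\|\le L$.
\item[(b)] Let $0\le\tilde w\le1$, and let $r=\delta+\rho(w,\tilde w)$ be below a fixed threshold. Then $G_Q(\cdot,\tilde w)$ has a unique root $\beta_Q(\tilde w)$, $\|\beta_Q(\tilde w)\|\le L$, and $H_Q(\tilde w)\succeq(c/2)I$. Moreover,
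\[
\|\beta_Q(\tilde w)-\beta^*(w)\|+\|H_Q(\tilde w)-H(w)\|\lesssim r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a unit vector $u$ and $s\ge0$, let $\zeta_s=u'\{Z-\bar Z(su,X)\}$. Then
\[
u'G(su,w)\le\chi(s,u):=P(R\Delta_2\zeta_s)+P\zeta_s^+ .
\]
By A2, the law of $Z$ given $X\ge t$ is equivalent to the law of $Z$. As $s\uparrow\infty$, the tilted mean $u'\bar Z(su,t)$ therefore increases to the essential supremum $z_u$ of $u'Z$. By monotone convergence, $\chi(s,u)$ decreases to $P\{R\Delta_2(u'Z-z_u)\}$. This limit lies in $[-\infty,0)$ by A1 and A2. Since $\chi(s,\cdot)$ is continuous and the sphere is compact, there is an $L$ with $\chi(L-1,u)<0$ for all $u$.

Now $G(\cdot,w)$ is the gradient of the concave function $P[w\{\beta'Z-\log S(\beta,X)\}]$. The maximum of this function over $\|\beta\|\le L-1$ is thus interior and is a root. For $\|\beta\|\le L$,
\[
u'V(\beta,t)u\ge\min_{y\in\mathbb R}P\{Y(\tau)e^{-L\|Z\|}(u'Z-y)^2\}\big/Pe^{L\|Z\|}.
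\]
The right side is bounded away from zero over unit vectors $u$. Since $Pw\ge P(R\Delta_2)>0$, the bound on $H$ follows. Concavity then gives uniqueness.

(b) On $\|\beta\|\le L$, the function $S$ is bounded away from zero. It and its first three derivatives in $\beta$ have uniformly bounded $BV$ norms in $t$. Hence $1/S$, $\bar Z$ and $V$ have uniformly bounded $BV$ norms and are Lipschitz in $\beta$. For small $\delta$, the functions $\bar Z_Q$, $V_Q$ and $\nabla V_Q$ differ uniformly from their population versions by $O(\delta)$.

The entries of $Z-\bar Z(\beta,X)$ and $V(\beta,X)$ lie in a fixed multiple of $\cF$. Therefore
\[
\sup_{\|\beta\|\le L}\big\{\|G_Q(\beta,\tilde w)-G(\beta,w)\|+\|H_Q(\beta,\tilde w)-H(\beta,w)\|\big\}\lesssim r.
\]
The concave objective under $Q$ thus has curvature at least $c/2$ on this ball, and its gradient at $\beta^*(w)$ is $O(r)$. It has a unique maximizer, within $O(r)$ of $\beta^*(w)$. The bound on $H_Q(\tilde w)-H(w)$ follows.
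\end{proof}

Fix $v=(K,a,b)$ and bounds $0\le\underline w\le\overline w\le1$. Let $\cW_Q=\{\tilde w:\underline w\le\tilde w\le\overline w\}$, and define
\[
J(y)=w_by^+-w_ay^-,\qquad J_Q(y)=\overline wy^+-\underline wy^- .
\]
These are the pointwise maxima of $wy$ over $\cW(a,b)$ and of $\tilde wy$ over $\cW_Q$. Let $\mathcal X=\{(\beta,u):\|\beta\|\le L,\ \|u\|\le2/c\}$. For $x=(\beta,u)\in\mathcal X$, put $\phi_x=u'\{Z-\bar Z(\beta,X)\}$ and define the \emph{gaps}
\[
\Gamma(w,x)=P\{J(\phi_x)-w\phi_x\},\qquad \Gamma_Q(\tilde w,x)=Q\{J_Q(\phi_x)-\tilde w\phi_x\}.
\]
A gap measures how far a weight is from being extreme in the direction $\phi_x$. For $\bar\lambda\ge0$, let
\[
\epsilon(\bar\lambda)=\sup_{f\in\cF,\ x\in\mathcal X,\ 0\le\lambda\le\bar\lambda}\Big|Q\{J_Q(f+\lambda\phi_x)-J_Q(\lambda\phi_x)\}-P\{J(f+\lambda\phi_x)-J(\lambda\phi_x)\}\Big|.
\]
The integrands are bounded by $F$, however large $\bar\lambda$ is. This is what will allow gaps to be matched much more accurately than moments.

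\begin{lemma}\label{l2}
Let $\epsilon=\epsilon(\bar\lambda)$ and $x\in\mathcal X$. For each $w\in\cW(a,b)$ there is a $\tilde w\in\cW_Q$ with
\[
\rho(w,\tilde w)\le\epsilon,\qquad \bar\lambda\{\Gamma_Q(\tilde w,x)-\Gamma(w,x)\}\le\epsilon .
\]
Likewise, for each $\tilde w\in\cW_Q$ there is a $w\in\cW(a,b)$ with $\rho(w,\tilde w)\le\epsilon$ and $\bar\lambda\{\Gamma(w,x)-\Gamma_Q(\tilde w,x)\}\le\epsilon$.
\end{lemma}

\begin{proof}
For $(f,\lambda)\in\cF\times[0,\bar\lambda]$, set
\begin{align*}
\Xi(\tilde w;f,\lambda)&=Pwf-Q\tilde wf+\lambda\{\Gamma_Q(\tilde w,x)-\Gamma(w,x)\}\\
&=P\{w(f+\lambda\phi_x)-J(\lambda\phi_x)\}-Q\{\tilde w(f+\lambda\phi_x)-J_Q(\lambda\phi_x)\}.
\end{align*}
Minimizing over $\tilde w\in\cW_Q$ replaces $\tilde w(f+\lambda\phi_x)$ by $J_Q(f+\lambda\phi_x)$. Also, $w(f+\lambda\phi_x)\le J(f+\lambda\phi_x)$. Hence $\min_{\tilde w}\Xi\le\epsilon$ for every $(f,\lambda)$.

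The set $\cW_Q$ is convex and weakly compact in $L_2(Q)$. The function $\Xi$ is affine and weakly continuous in $\tilde w$, and it is affine in $(f,\lambda)$ on a convex set. For such a function, the minimum over $\tilde w$ and the supremum over $(f,\lambda)$ may be interchanged \citep[Theorem 2]{Fan53}. Thus a single $\tilde w$ has $\Xi\le\epsilon$ for all $(f,\lambda)$. Taking $\lambda=0$ and using the symmetry of $\cF$ gives the first inequality. Taking $f=0$ and $\lambda=\bar\lambda$ gives the second. The last statement follows by exchanging the roles of $P$ and $Q$.
\end{proof}

Write $x(w)=(\beta^*(w),H(w)^{-1}K)$, and define $x_Q(\tilde w)$ in the same way. Let $\tilde\nu(dt)=Q\{\tilde wI(X\in dt)\}$. For a measure $\nu$ of mass at most one, put
\[
q_{x,\nu}=\int Y(t)e^{\beta'Z}u'\{Z-\bar Z(\beta,t)\}\frac{\nu(dt)}{S(\beta,t)},
\]
so that $Pq_{x,\nu}=0$. As a function of $t$, the integrand has $BV$ norm $O(Fe^{L\|Z\|})$. It is also Lipschitz in $x$. Hence
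\begin{equation}\label{lip}
|\phi_x-\phi_{\tilde x}|\lesssim F\|x-\tilde x\|,\qquad
|q_{x,\nu_w}-q_{\tilde x,\tilde\nu}|\lesssim F^2e^{L\|Z\|}\{\|x-\tilde x\|+\rho(w,\tilde w)\}.
\end{equation}

\begin{lemma}\label{l3}
Let $\bar\lambda>0$ and $\epsilon=\epsilon(\bar\lambda)$, and let $r=\delta+\epsilon$ be below a fixed threshold. Put
\[
T(x,\tilde w)=QJ_Q(\phi_x)-PJ(\phi_x)-Qq_{x,\tilde\nu}.
\]
\begin{enumerate}
\item[(a)] Each $w\in\cW(a,b)$ has a partner $\tilde w\in\cW_Q$ such that, with $x=x(w)$,
\[
K'\beta_Q(\tilde w)\ge K'\beta^*(w)+T(x,\tilde w)-O(r^2)-\epsilon/\bar\lambda .
\]
\item[(b)] Each $\tilde w\in\cW_Q$ has a partner $w\in\cW(a,b)$ such that, with $x=x_Q(\tilde w)$,
\[
K'\beta_Q(\tilde w)\le K'\beta^*(w)+T(x,\tilde w)+O(r^2)+\epsilon/\bar\lambda .
\]
\end{enumerate}
In both cases $\rho(w,\tilde w)\le\epsilon$ and $\|x(w)-x_Q(\tilde w)\|\lesssim r$.
\end{lemma}

\begin{proof}
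By Lemmas~\ref{l1} and \ref{l2}, $x_Q(\tilde w)$ exists and lies in $\mathcal X$ for every $\tilde w\in\cW_Q$. In each case, choose the partner by Lemma~\ref{l2} at the stated point $x=(\beta,u)$. The last assertion then follows from Lemma~\ref{l1}(b).

Taylor expansion about the two roots gives
\[
G(\beta,w)=-H(w)\{\beta-\beta^*(w)\}+O(r^2),\qquad
G_Q(\beta,\tilde w)=-H(w)\{\beta-\beta_Q(\tilde w)\}+O(r^2).
\]
Subtract these and use $H(w)u=K+O(r)$ to obtain
\[
K'\{\beta_Q(\tilde w)-\beta^*(w)\}=u'G_Q(\beta,\tilde w)-u'G(\beta,w)+O(r^2).
\]
Here $u'G(\beta,w)=PJ(\phi_x)-\Gamma(w,x)$, and
\[
u'G_Q(\beta,\tilde w)=QJ_Q(\phi_x)-\Gamma_Q(\tilde w,x)-\int u'(\bar Z_Q-\bar Z)(\beta,t)\,\tilde\nu(dt).
\]
The integrand equals $Q[Y(t)e^{\beta'Z}u'\{Z-\bar Z(\beta,t)\}]/S_Q(\beta,t)$. Its numerator is $O(\delta)$, and $S_Q-S=O(\delta)$. The integral is therefore $Qq_{x,\tilde\nu}+O(\delta^2)$, and
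\[
K'\{\beta_Q(\tilde w)-\beta^*(w)\}=T(x,\tilde w)+\Gamma(w,x)-\Gamma_Q(\tilde w,x)+O(r^2).
\]
The gap inequalities of Lemma~\ref{l2} give (a) and (b).
\end{proof}

We next control the estimation of $\mu$. Let $\mathcal H$ consist of the positive parts of the functions in a fixed multiple of $\cF$. By symmetry, it also contains their negative parts. The operator $\hat\Omega_\eta$ is defined in Appendix B.

\begin{lemma}\label{l4}
The following hold uniformly in $\eta\in[-\infty,\infty]$ and $f\in\mathcal H$.
\begin{enumerate}
\item[(a)] $\Pn(F|\hat w_\eta-w_\eta|)$ is $O_p(n^{-1/2})$ and tends to zero almost surely under A3. It is $O_p(\|\hat\mu-\mu\|_*)$ under A4.
\item[(b)] $\Pn\{(\hat w_\eta+\hat c_\eta-w_\eta)f\}=\Pn\Omega_\eta f+o_p(n^{-1/2})$.
\item[(c)] The function $e=(\hat w_\eta-w_\eta)f+(\hat\Omega_\eta-\Omega_\eta)f$ satisfies $\Pn e^2=o_p(1)$ and $n^{-1/2}\sum_i\xi_ie_i=o_p(1)$.
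\end{enumerate}
\end{lemma}

\begin{proof}
Assume A3. Since $\dot g$ and $\ddot g$ are bounded, $|\hat w_\eta-w_\eta|\le\|\hat\gamma_n-\gamma_0\|\|\tilde W\|$, which gives (a). Moreover,
\[
\Pn\{(\hat w_\eta-w_\eta)f\}=\Pn\{(1-R)f\dot g(\gamma_0'\tilde W+\eta)\tilde W'\}(\hat\gamma_n-\gamma_0)+O_p(n^{-1}).
\]
As $\dot g=g(1-g)$, the sample mean on the right converges uniformly to its expectation. This gives (b).

For (c), the term $(\hat w_\eta-w_\eta)f$ is a difference of two members of a fixed tame class. It tends uniformly to zero in $L_2(P)$ and in $L_2(\Pn)$. Asymptotic equicontinuity of that class, multiplied by $\xi$, handles its multiplier sum. The other term is $O_p(1)(\hat\omega-\omega)+o_p(1)\omega$, where the coefficients do not depend on $i$ and their orders are uniform. Given the data, each coordinate of $n^{-1/2}\sum_i\xi_i(\hat\omega_i-\omega_i)$ has variance $o_p(1)$. This proves (c).

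Now assume A4. Work within one fold and condition on the other folds. The inequality $|\hat w_\eta-w_\eta|\lesssim\Delta|\hat\mu-\mu|$ and Markov's inequality give (a). We have $e=(\hat w_\eta-w_\eta+\hat c_\eta-c_\eta)f$. The first factor is bounded and Lipschitz in $g(\eta)$, with nonrandom constants. The class of functions $e$ therefore has bracketing entropy $O(1/\varepsilon)$, with a nonrandom constant. Its envelope is a multiple of $\Delta F(|\hat\mu-\mu|+|\hat\pi-\pi|)$, whose $L_2(P)$ norm is $o_p(1)$.

Markov's inequality now gives $\Pn e^2=o_p(1)$. Inequality \eqref{maxineq}, applied to $e$ and to $\xi e$, gives $\Gn e=o_p(1)$ and the rest of (c). Finally,
\[
Pe=P\left(\Delta f\left[(1-\pi)\{h_\eta(\hat\mu)-h_\eta(\mu)+\dot h_\eta(\hat\mu)(\mu-\hat\mu)\}+\frac{\pi-\hat\pi}{\hat\pi}\dot h_\eta(\hat\mu)(\mu-\hat\mu)\right]\right).
\]
Hence $|Pe|\lesssim\|\hat\mu-\mu\|_*^2+\|\hat\mu-\mu\|_*\|\hat\pi-\pi\|_*=o_p(n^{-1/2})$. Summing over the folds gives $\Pn e=o_p(n^{-1/2})$, which is (b).
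\end{proof}

The last lemma applies the pairing to $Q=\Pn$ and $\cW_Q=\hat\cW_n(a,b)$. Write $\delta_n$ for $\delta$, and $\epsilon_n(\bar\lambda)$ for the supremum of $\epsilon(\bar\lambda)$ over $(a,b)$.

\begin{lemma}\label{l5}
With probability tending to one, the following hold for all $v\in\cV$, with remainders that are uniform in $v$ and in the weights.
\begin{enumerate}
\item[(a)] Each $w\in\cW(a,b)$ has a partner $\tilde w\in\hat\cW_n(a,b)$ with
\[
\hat\theta_n(v,\tilde w)\ge K'\beta^*(w)+(\Pn-P)\psi(v,w)-o_p(n^{-1/2}).
\]
\item[(b)] Each $\tilde w\in\hat\cW_n(a,b)$ has a partner $w\in\cW(a,b)$ with
\[
\hat\theta_n(v,\tilde w)\le K'\beta^*(w)+(\Pn-P)\psi(v,w)+o_p(n^{-1/2}).
\]
\item[(c)] For these pairs, $\hat\sigma_n(v,\tilde w)=\sigma(v,w)+o_p(1)$, and
\[
\hat{\mathbb G}_n(v,\tilde w)=n^{-1/2}\sum_i\xi_i\{\psi_i(v,w)-P\psi(v,w)\}+o_p(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
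By tameness, $\delta_n=O_p(n^{-1/2})$, and $\delta_n\to0$ outer almost surely. Consider the class $\mathcal K_{\bar\lambda}$ of functions $J(f+\lambda\phi_x)-J(\lambda\phi_x)$, indexed by $(a,b,f,x,\lambda)$. It has envelope $F$. By \eqref{lip}, two of its members differ by at most a constant times
\[
|f_1-f_2|+F\big(|w_{a_1}-w_{a_2}|+|w_{b_1}-w_{b_2}|\big)+(1+\bar\lambda)F\big(\|x_1-x_2\|+|\lambda_1-\lambda_2|\big).
\]
Use brackets for $f$, $w_a$ and $w_b$, and a grid of mesh $\varepsilon/(1+\bar\lambda)$ for $(x,\lambda)$. This shows that the bracketing entropy is $O\{1/\varepsilon+\log(2+\bar\lambda)\}$. Changing $(w_a,w_b)$ to $(\hat w_a,\hat w_b)$ changes a member by at most $F(|\hat w_a-w_a|+|\hat w_b-w_b|)$. Consequently,
\begin{equation}\label{eps}
\epsilon_n(\bar\lambda)\le\sup_{f\in\mathcal K_{\bar\lambda}}|(\Pn-P)f|+2\sup_\eta\Pn(F|\hat w_\eta-w_\eta|).
\end{equation}
By \eqref{maxineq}, the first term has expectation $O[\{\log(2+\bar\lambda)/n\}^{1/2}]$.

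Take $\bar\lambda=n$. By Lemma~\ref{l4}(a), $r_n=\delta_n+\epsilon_n(n)=o_p(n^{-1/4})$. The remainders in Lemma~\ref{l3} are thus $o_p(n^{-1/2})$. Take the partners and the point $x$ from that lemma. Then $|\hat\phi-\phi_x|\lesssim r_nF$. With probability tending to one, $\hat\phi$ also lies in a fixed multiple of $\cF$. By Lemma~\ref{l4}(a,b),
\begin{align*}
\Pn(\hat w_b\phi_x^++\hat c_b\hat\phi^+)
&=\Pn w_b\phi_x^++\Pn\{(\hat w_b+\hat c_b-w_b)\hat\phi^+\}+\Pn\{(\hat w_b-w_b)(\phi_x^+-\hat\phi^+)\}\\
&=\Pn(w_b\phi_x^++\Omega_b\hat\phi^+)+o_p(n^{-1/2}).
\end{align*}
The same holds for $a$ and the negative parts. Since $\Omega_\eta f$ and $q_{x,\tilde\nu}$ have $P$-mean zero,
\begin{multline}\label{almost}
T(x,\tilde w)+\Pn(\hat c_b\hat\phi^+-\hat c_a\hat\phi^-)\\
=(\Pn-P)\{w_b\phi_x^+-w_a\phi_x^-+\Omega_b\hat\phi^+-\Omega_a\hat\phi^--q_{x,\tilde\nu}\}+o_p(n^{-1/2}).
\end{multline}

Each $q_{x,\nu}$ has the form $e^{\beta'Z}\{u'Zf_3(X)-f_4(X)\}$, with $f_3$ and $f_4$ of uniformly bounded $BV$ norm. Both $\psi(v,w)$ and the function in braces in \eqref{almost} therefore belong to the class
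\[
\mathcal E=\big\{w_bf_1^+-w_af_1^-+\Omega_bf_2^+-\Omega_af_2^--e^{\beta'Z}\{u'Zf_3(X)-f_4(X)\}\big\}.
\]
Here $a\le b$, $(\beta,u)\in\mathcal X$, $f_1$ and $f_2$ range over a multiple of $\cF$, and $f_3$ and $f_4$ range over a $BV$ ball. Under A4 this class is tame. Under A3 its members are sums of a function from a tame class and a bounded linear combination of the coordinates of $\omega$. In both cases, $\mathcal E$ and $\xi\mathcal E$ are Donsker with square-integrable envelopes.

By \eqref{lip}, the function in braces in \eqref{almost} differs from $\psi(v,w)$ by at most $r_n$ times a fixed square-integrable function. Asymptotic equicontinuity allows us to replace it by $\psi(v,w)$. This proves (a) and (b).

For (c), let $\check\psi$ be $\hat\psi$ with $\hat w_\eta$ and $\hat\Omega_\eta$ replaced by $w_\eta$ and $\Omega_\eta$. With probability tending to one, $\check\psi\in\mathcal E$. It also differs from $\psi(v,w)$ by at most $r_n$ times a fixed square-integrable function. Lemma~\ref{l4}(c) applies to the two terms that make up $\hat\psi-\check\psi$. Together with the equicontinuity of $\xi\mathcal E$, this gives
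\[
\Pn(\hat\psi-\psi)^2=o_p(1),\qquad n^{-1/2}\sum_i\xi_i(\hat\psi_i-\psi_i)=o_p(1).
\]
The classes $\mathcal E$ and $\{f^2:f\in\mathcal E\}$ are Glivenko--Cantelli, and $n^{-1/2}\sum_i\xi_i=O_p(1)$. Part (c) follows.
\end{proof}

\subsection{Proof of Theorem 1}

Every admissible full-data law has $w=E(\Delta_2\mid D)\in\cW(a,b)$, and its partial score is $G(\cdot,w)$. Conversely, let $w\in\cW(a,b)$. On $\{R=0\}$, the observation $D$ is determined by $W$. Hence $w=m(W)$ there, for some $m$ between $h_a(\mu)$ and $h_b(\mu)$. Assign cause 2 to each missing case with probability $m(W)$. This gives an admissible full-data law that induces $P$ and has partial score $G(\cdot,w)$. Sharpness follows.

Give the weights the weak topology of $L_2(P)$, which is metrizable on bounded sets. The set $\cW(a,b)$ is convex and compact. Since $\cF$ is totally bounded in $L_2(P)$, weak convergence of weights implies convergence in $\rho$, with $Q=P$. By Lemma~\ref{l1}(b), $\beta^*(w)$ and $H(w)$ are continuous in $w$. Hence $B(a,b)$ is compact and connected.

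Lemma~\ref{l2} with $\bar\lambda=0$, used in both directions, and Lemma~\ref{l1}(b) give
\[
\sup_{a\le b}d_H\{\hat B_n(a,b),B(a,b)\}\lesssim\delta_n+\epsilon_n(0)
\]
as soon as the right side is small. The class $\mathcal K_0$ is Donsker, hence Glivenko--Cantelli. All the stated convergence properties now follow from \eqref{eps} and Lemma~\ref{l4}(a). \qed

\subsection{Proofs of Theorem 2 and Proposition 1}

The functions $\psi(v,w)$ belong to the Donsker class $\mathcal E$. Taking maxima in Lemma~\ref{l5}(a,b) proves \eqref{main}, and the uniform rate follows.

The map $\eta\mapsto w_\eta$ is continuous from $[-\infty,\infty]$ into $L_2(P)$. Hence $\cP=\{(v,w):v\in\cV,\ w\in\cW(a,b)\}$ is a compact metric space. By \eqref{lip} and dominated convergence, $\psi$ is continuous on $\cP$, both pointwise and in $L_2(P)$. The function $\theta$ is also continuous. Indeed, truncating a weight to nearby limits changes it little in $L_2(P)$, so Lemma~\ref{l1}(b) applies. It follows that
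\[
\cP^*=\{(v,w):v\in\cV,\ w\in\cW^*(v)\}
\]
is compact. We also obtain the following property.

\begin{itemize}
\item[$(\star)$] Suppose that $v_j\to v$, $(v_j,w_j)\in\cP$ and $\theta(v_j)-K_j'\beta^*(w_j)\to0$. Then every subsequence has a further subsequence along which $w_j\to w\in\cW^*(v)$ and $\psi(v_j,w_j)\to\psi(v,w)$ in $L_2(P)$.
\end{itemize}

By \eqref{main}, uniformly in $v$,
\begin{equation}\label{dansk}
\sqrt n\{\hat\theta_n(v)-\theta(v)\}=\max_{w\in\cW(a,b)}\big[\sqrt n\{K'\beta^*(w)-\theta(v)\}+\Gn\psi(v,w)\big]+o_p(1).
\end{equation}
The maximum is at least $\max_{w\in\cW^*(v)}\Gn\psi(v,w)$. It is attained at a weight satisfying
\[
\theta(v)-K'\beta^*(w)\le2n^{-1/2}\sup_{\cP}|\Gn\psi|=O_p(n^{-1/2}).
\]
For fixed $v$, property $(\star)$ and asymptotic equicontinuity show that the maximum in \eqref{dansk} equals $\max_{w\in\cW^*(v)}\Gn\psi(v,w)+o_p(1)$. The continuous mapping theorem gives the limit law. On a compact set of smooth indices, $(\star)$ shows that $\psi^*$ is continuous. It also shows that the influence functions of near-maximizers approach $\psi^*(v)$ uniformly. This gives the uniform linear expansion and completes the proof of Theorem~\ref{t2}.

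We record two facts about a maximizer $w$. For any $w_1\in\cW(a,b)$, the derivative of $K'\beta^*\{w+s(w_1-w)\}$ at $s=0$ is $P\{(w_1-w)\phi\}$, which cannot be positive. Hence
\begin{equation}\label{bang}
w=w_b\ \text{ on }\{\phi>0\},\qquad w=w_a\ \text{ on }\{\phi<0\}.
\end{equation}
In particular, $P\psi(v,w)=Pw\phi=0$.

Next, on $\{X=\tau,\Delta=0\}$ we have $\psi=-e^{\beta'Z}(\Lambda u'Z-\Lambda_1)$ for constants $\Lambda>0$ and $\Lambda_1$. Since $u\ne0$, conditions A1 and A2 show that $\psi$ is not almost surely zero. Thus $\sigma(v,w)>0$ on $\cP^*$.

To prove Proposition~\ref{p1}, note that the support function of the compact set $B(a,b)$ is convex. It is therefore differentiable in almost every direction $K$. In such a direction, $K'\beta$ has a unique maximizer over $B(a,b)$. If $p=1$, the maximizer is unique in both directions. Two maximizing weights then have the same root. Since $G$ is linear in $w$, their average has that root too and is also a maximizer. By \eqref{bang} and the hypothesis, the average almost surely equals $w_a$ or $w_b$ on $\{R=0\}$. This forces the two weights to coincide. \qed

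\subsection{Proof of Theorem 3}

Let $\cP_0^*=\{(v,w)\in\cP^*:v\in\cV_0\}$. By Lemma~\ref{l5}(a) and Theorem~\ref{t2}, the partner of any $(v,w)\in\cP_0^*$ satisfies $\hat\theta_n(v,\tilde w)\ge\hat\theta_n(v)-O_p(n^{-1/2})$. With probability tending to one, all these partners are included in Step 2.

Conversely, by Lemma~\ref{l5}(b), the partner of any weight included in Step 2 satisfies $\theta(v)-K'\beta^*(w)=O_p(n^{-1/2}\log n)$. By $(\star)$ and compactness, its influence function is uniformly within $o_p(1)$ of $\psi(\cP_0^*)$ in $L_2(P)$. Lemma~\ref{l5}(c) and equicontinuity now give
\[
\hat{\mathbb M}_n=\max_{(v,w)\in\cP_0^*}\Big|n^{-1/2}\sum_i\xi_i\psi_i(v,w)\Big|+o_p(1).
\]
By Markov's inequality, the remainder is also negligible given the data. The conditional multiplier theorem then shows that the conditional law of $\hat{\mathbb M}_n$ converges to that of $\mathbb M$, in probability.

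The distribution function of a bounded Gaussian supremum is continuous, except possibly at the left end of its support \citep{Ts75}. Here that endpoint is zero, because a tight centered Gaussian law charges every ball about the origin. There is no atom at zero because $\sigma>0$. The convergence of the distribution functions is therefore uniform.

Finally, \eqref{dansk} and $(\star)$ give
\[
\sup_{v\in\cV_0}\sqrt n|\hat\theta_n(v)-\theta(v)|\le\max_{\cP_0^*}|\Gn\psi|+o_p(1)\leadsto\mathbb M .
\]
Equality holds in the first relation if every index in $\cV_0$ is smooth. Both coverage statements follow. \qed

\subsection{Proof of Theorem 4}

Let $dP_t=(1+tk)\,dP$, and mark quantities under $P_t$ by a subscript or superscript $t$. Uniformly in $W$,
\[
\mu_t=\mu+tE\{k(\Delta_2-\mu)\mid R\Delta=1,W\}+O(t^2).
\]
Conditioning on $W$ and $\Delta=1$ then gives, uniformly in $\eta$ and $f\in\mathcal H$,
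\[
P_tw^t_\eta f-Pw_\eta f=tP\{k(w_\eta+c_\eta)f\}+O(t^2).
\]
Also, $P_tq_{x,\nu}=tP(kq_{x,\nu})$.

Apply Lemma~\ref{l3} with $Q=P_t$, bounds $w_a^t$ and $w_b^t$, and $\bar\lambda=1/|t|$. Both $\delta$ and $\epsilon$ are $O(|t|)$. By \eqref{lip}, each pair of partners has $T=tP\{k\psi(v,w)\}+O(t^2)$. Hence, uniformly in $v$,
\begin{equation}\label{path}
\theta_t(v)=\max_{w\in\cW(a,b)}\big[K'\beta^*(w)+tP\{k\psi(v,w)\}\big]+O(t^2).
\end{equation}

If $v$ is smooth, $(\star)$ shows that $\theta(v)$ is pathwise differentiable with gradient $\psi^*(v)$. The tangent set is dense in the mean-zero subspace of $L_2(P)$, so this is the efficient influence function. An asymptotically linear estimator with that influence function is regular and efficient \citep[Lemma 25.23]{vdV98}. Theorem~\ref{t2} shows that $\hat\theta_n(v)$ is such an estimator.

If $v$ is not smooth, choose $k$ so that $P\{k\psi(v,w)\}$ is not constant on $\cW^*(v)$. By \eqref{path} and $(\star)$, along $P_{n,sk}$ the change in $\theta(v)$, multiplied by $\sqrt n$, tends to
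\[
\iota(s)=\max_{w\in\cW^*(v)}sP\{k\psi(v,w)\}.
\]
This function is not differentiable at $s=0$.

Suppose that $\bar\theta_n$ is regular, and let $\varphi$ be the characteristic function of its limit law. Along a subsequence, $(\sqrt n\{\bar\theta_n-\theta(v)\},\Gn k)$ converges under $P$ to some $(N_1,N_2)$, where $N_2$ is normal. By Le Cam's third lemma,
\[
\mathrm E\exp(iyN_1+sN_2-s^2Pk^2/2)=e^{iy\iota(s)}\varphi(y)\qquad\text{for all real }s,y.
\]
The left side is differentiable in $s$. For a small $y\ne0$ we have $\varphi(y)\ne0$, and the right side is not differentiable at $s=0$. This is a contradiction. \qed

\subsection{Proof of Theorem 5}

Lemma~\ref{l5} gives, uniformly in $v$,
\begin{equation}\label{Uexp}
\cU_n(v)=\max_{w\in\cW(a,b)}\big\{K'\beta^*(w)+(\Pn-P)\psi(v,w)+z\sigma(v,w)/\sqrt n\big\}+o_p(n^{-1/2}).
\end{equation}
By contiguity, this also holds when sampling from $P_{n,k}$.

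(a) Under A3, take $k=0$ in what follows; \eqref{path} is then trivial. Write $\theta_{n,k}$ and $\eta_n^*$ for the parameters under $P_{n,k}$. No error is possible if $\eta_n^*=\infty$. Otherwise put $v_n=v_{\eta_n^*}$. By continuity, $\theta_{n,k}(v_n)\ge0$. The event $\tilde\eta_n>\eta_n^*$ therefore implies $\cU_n(v_n)<\theta_{n,k}(v_n)$.

Let $w_n$ attain the maximum in \eqref{path} at $v_n$ and $t=n^{-1/2}$. By \eqref{Uexp},
\[
\sqrt n\{\cU_n(v_n)-\theta_{n,k}(v_n)\}\ge\Gn\psi(v_n,w_n)-P\{k\psi(v_n,w_n)\}+z\sigma(v_n,w_n)-o_p(1).
\]
By compactness and $(\star)$, every subsequence has a further subsequence along which $(v_n,w_n)$ converges to a point of $\cP^*$. Let $\sigma_0>0$ be the value of $\sigma$ there. By equicontinuity and Le Cam's third lemma, the right side converges under $P_{n,k}$ to $N(z\sigma_0,\sigma_0^2)$. This limit is negative with probability $\alpha$, which proves (a).

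(b) By continuity, $\theta(v_{\eta^*})=0$. Apply Lemma~\ref{l3} at $v_{\eta^*}$ with $Q=P$, bounds $w_{-\eta^*-s}$ and $w_{\eta^*+s}$, and $\bar\lambda=1/|s|$. Then $\delta=0$ and $\epsilon=O(|s|)$. Moreover,
\[
T=P\{(w_{\eta^*+s}-w_{\eta^*})\phi_x^+-(w_{-\eta^*-s}-w_{-\eta^*})\phi_x^-\}.
\]
Taylor expansion, \eqref{lip} and the uniqueness of the maximizer yield
\begin{equation}\label{slope}
\theta(v_{\eta^*+s})=sd+o(|s|).
\end{equation}
Write $\psi^*=\psi^*(v_{\eta^*})$. By \eqref{Uexp}, \eqref{slope} and $(\star)$, uniformly for bounded $t$,
\[
\sqrt n\,\cU_n(v_{\eta^*+t/\sqrt n})=td+\Gn\psi^*+z\sigma+o_p(1).
\]
The function $\eta\mapsto\theta(v_\eta)$ is nondecreasing. For each fixed $t_0>0$, \eqref{Uexp} and \eqref{slope} therefore give
\[
\sup_{\eta\le\eta^*-t_0/\sqrt n}\sqrt n\,\cU_n(v_\eta)\le-t_0d+\sup_{\cP}\big(|\Gn\psi|+|z|\sigma\big)+o_p(1).
\]
The middle term is $O_p(1)$ and does not depend on $t_0$. The first crossing of zero thus satisfies
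\[
\sqrt n(\tilde\eta_n-\eta^*)=-(\Gn\psi^*+z\sigma)/d+o_p(1).
\]
This proves (b), as well as the equality in (c).

(c) Fix $t>0$ and a bounded mean-zero $k$ with $P(k\psi^*)>td$. By \eqref{path}, \eqref{slope} and $(\star)$,
\[
\sqrt n\,\theta_{n,k}(v_{\eta^*-t/\sqrt n})\to P(k\psi^*)-td>0 .
\]
Hence $\eta^*(P_{n,k})\le\eta^*-t/\sqrt n$ for large $n$. The test that rejects when $\bar\eta_n>\eta^*-t/\sqrt n$ then has asymptotic level at most $\alpha$ under $P_{n,k}$. By local asymptotic normality and the Neyman--Pearson lemma, its asymptotic power under $P$ is at most $\Phi(\|k\|_{P,2}-z)$. Finally, let $k$ approach $(td/\sigma^2)\psi^*$ in $L_2(P)$, subject to $P(k\psi^*)>td$. The bound tends to $\Phi(td/\sigma-z)$. \qed

\section*{Appendix B: Empirical Versions of the Influence Functions}

Fix $v=(K,a,b)$ and $\tilde w\in\hat\cW_n(a,b)$. Put
\[
\hat\beta=\hat\beta_n(\tilde w),\qquad \hat u=H_n(\hat\beta,\tilde w)^{-1}K,\qquad \hat\phi_i=\hat u'\{Z_i-\bar Z_n(\hat\beta,X_i)\}.
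\]
The estimated influence values are
\begin{align*}
\hat\psi_i(v,\tilde w)={}&\hat w_{b,i}\hat\phi_i^+-\hat w_{a,i}\hat\phi_i^-+(\hat\Omega_b\hat\phi^+)_i-(\hat\Omega_a\hat\phi^-)_i\\
&-\frac1n\sum_{l=1}^n\tilde w_l\,\frac{Y_i(X_l)e^{\hat\beta'Z_i}\,\hat u'\{Z_i-\bar Z_n(\hat\beta,X_l)\}}{S_n(\hat\beta,X_l)}.
\end{align*}
In the parametric scheme,
\[
(\hat\Omega_\eta f)_i=\Pn\{(1-R)f\dot g(\hat\gamma_n'\tilde W+\eta)\tilde W'\}\,\hat\omega_i .
\]
In the nonparametric scheme, $(\hat\Omega_\eta f)_i=\hat c_{\eta,i}f_i$.

\end{document}
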